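\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\hv}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\newenvironment{steps}{\begin{enumerate}\setlength{\itemsep}{0pt}}{\end{enumerate}}

\title{Non-metric $k$-Median with fewer than $k\ln(n/k)$ centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For non-metric $k$-Median with $n$ customers, we show how to find, in expected polynomial time, a solution that costs no more than the best size-$k$ solution and has at most
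\[
\big(\ln(n/k)-\ln\ln\ln(n/k)+O(1)\big)\,k
\]
centers. The previous ratio, due to Young, was $1+2\ln(n/k)$. The new leading constant is optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The new ratio is also smaller, by an unbounded term, than the classical bounds $H_\Delta$ and $1+\ln(n/\mathrm{opt})$ for the special case of unweighted Set Cover.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{$k$-Median} problem we are given a set $U$ of \emph{centers}, a set $W$ of $n$ \emph{customers}, and a cost $c_{ij}\in[0,\infty]$ for serving customer $j$ from center $i$. No triangle inequality is assumed. A set $C\subseteq U$ has cost $c(C)=\sum_{j}\min_{i\in C}c_{ij}$, and we seek the cheapest set of size $k$. An \emph{$\alpha$-size-approximation algorithm} may open $\alpha k$ centers, but may not exceed the optimal cost for $k$ centers. When every cost is $0$ or $\infty$, this is the task of approximating unweighted Set Cover within a factor $\alpha$.

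Early algorithms allowed the cost to grow by a factor $1+\eps$. With that allowance, Lin and Vitter~\cite{LV} open $(1+1/\eps)(1+\ln n)k$ centers, and Young~\cite{Y00} opens about $k\ln(n+n/\eps)$. Chrobak et al.~\cite{CKNY} removed the loss in cost, with $\alpha=O(\log n)$. Young~\cite{Y25} then obtained $\alpha<1+2\ln(n/k)$, and asked whether the leading constant can be made smaller than~$2$.

More is known for unweighted Set Cover. If $\Delta$ is the largest set size, the greedy algorithm has ratio at most the harmonic number $H_\Delta$~\cite{J,L}, at most $1+\ln(n/\mathrm{opt})$ (folklore), and at most $\ln n-\ln\ln n+O(1)$~\cite{Sl}. Local search lowers $H_\Delta$ by a constant, namely $1/2$ in~\cite{DF} and about $0.6402$ for large $\Delta$ in~\cite{FY}. On the other side, Trevisan~\cite{T} showed that ratio $\ln\Delta-c\ln\ln\Delta$ is NP-hard, for some constant $c$ and all large fixed $\Delta$.

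\smallskip

Our main result (Corollary~\ref{cor:main}) is a Las Vegas $\alpha$-size-approximation algorithm for $k$-Median with
\[
\alpha=\ln(n/k)-\ln\ln\ln(n/k)+O(1).
\]
This answers Young's question. Because $n/\mathrm{opt}\le\Delta$, it also gives ratio $\ln\Delta-\ln\ln\ln\Delta+O(1)$ for unweighted Set Cover. By Trevisan's theorem, the saving over $\ln(n/k)$ cannot be made $\omega(\ln\ln(n/k))$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. We do not close the gap between the two savings.

The cost of our solution is at most the value $\lambda^*$ of the usual linear program (LP),
\begin{equation}\label{eq:LP}
\textstyle\min\big\{\sum_{ij}c_{ij}y_{ij}\ :\ \sum_i x_i=k,\quad \sum_i y_{ij}=1\ \ (\forall j),\quad 0\le y_{ij}\le x_i\ \ (\forall i,j)\big\}.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

For a vector $v$ and a set $S$, write $v(S)=\sum_{i\in S}v_i$. Write $a^+=\max(a,0)$. Most of the work concerns the following problem, which has no costs.

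\begin{definition}[covering instance]
A \emph{covering instance} has a set $S_i\subseteq W$ and a weight $x_i>0$ for each center $i\in U$. With $N_j=\{i:j\in S_i\}$, it satisfies $x(N_j)=1$ for every customer $j$. Its \emph{weight} is $x(U)$. A set $C\subseteq U$ \emph{covers} $j$ if it meets $N_j$.
\end{definition}

\begin{theorem}[covering]\label{thm:cover}
Let $t$ exceed a sufficiently large constant. Given a covering instance of weight $k\ge1$ with at most $e^tk$ customers, one can compute a cover of expected size at most $(t-\ln\ln t+O(1))k$. The expected time is polynomial in $t$, $k$ and the input size.
\end{theorem}

Section~\ref{sec:reduction} derives the main result from Theorem~\ref{thm:cover}. Sections~\ref{sec:first} and~\ref{sec:second} prove that theorem, using the parameters
\[
\eps=t^{-1/100},\qquad \kappa=\eps^2,\qquad w=\eps^{-11},\qquad \gamma_0=\eps^{80},\qquad M=4^A.
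\]
Here $M$ is the largest power of $4$ not exceeding $c_0\ln t$, for a small constant $c_0\in(0,1]$ chosen at the end. Until then, constants in $O(\cdot)$ do not depend on $c_0$.

\begin{definition}[heavy mass]
The \emph{overlap} of customers $j$ and $l$ is $\gamma_{jl}=x(N_j\cap N_l)$. The pair $(j,l)$ is \emph{heavy} if $\gamma_{jl}>\gamma_0$, and \emph{light} otherwise. The \emph{heavy mass} of a non-negative vector $p$ on $W$ is
\[
\hv(p)=\sum_{(j,l)\text{ heavy}}p_j\,p_l\,\gamma_{jl}.
\]
Pairs are always ordered, and include those with $j=l$.
\end{definition}

We use one external result. Given a graph and an order on its vertices, the \emph{greedy independent set} takes each vertex in turn unless a neighbor has already been taken.

\begin{lemma}[{Censor-Hillel, Haramaty and Karnin~\cite[Theorem 1]{CHK}}]\label{lem:mis}
Fix a graph and a vertex $v$, and order the vertices uniformly at random. Delete $v$, keeping the order of the others. In expectation, at most one other vertex enters or leaves the greedy independent set.
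\end{lemma}

We describe the algorithms in real arithmetic. Computing their weights and probabilities to polynomially many bits changes our estimates only in the $O(\cdot)$ terms.

\section{From covering to $k$-Median}\label{sec:reduction}

The idea is to meet the cost constraint first. This takes about $k\ln\ln(n/k)$ centers, and these can be chosen to cover customers at the usual greedy rate, so little is lost.

\begin{theorem}[reduction]\label{thm:reduction}
Suppose that $\lambda^*<\infty$. Let $\delta\in(0,1/2]$ and $\hat k=k/(1-\delta)$. In polynomial time one can compute a set $C_0$ of at most $\hat k\ln(2/\delta)+2$ centers and a covering instance of weight $\hat k$ with at most $\delta n$ customers. The centers of that instance are copies of the original centers, and each of its covers $C_1$ satisfies $c(C_0\cup C_1)\le\lambda^*$.
\end{theorem}

\begin{corollary}[main result]\label{cor:main}
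Given a $k$-Median instance with $n/k\ge16$, one can compute in expected polynomial time a set of at most $(\ln(n/k)-\ln\ln\ln(n/k)+O(1))\,k$ centers whose cost is at most $\lambda^*$. Both bounds hold for every output.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $(x^*,y^*)$ be optimal for~\eqref{eq:LP}. For each customer, discard the most expensive $\delta$ units of its fractional assignment. Divide the remaining assignment, and $x^*$, by $1-\delta$, and call the results $\hat y$ and $\hat x$. Let $d_j=\max\{c_{ij}:\hat y_{ij}>0\}$, let $\bar c=\sum_{ij}c_{ij}\hat y_{ij}$, and let $f_0=\sum_jd_j-\bar c\ge0$. Each discarded edge of $j$ costs at least $d_j$, so
\begin{equation}\label{eq:slack}
\textstyle\lambda^*\ge(1-\delta)\bar c+\delta\sum_jd_j=\bar c+\delta f_0.
\end{equation}
Cut each interval $[0,\hat x_i]$ at the points $\hat y_{ij}$. Each piece becomes a copy of $i$, with weight equal to its length, and it covers $j$ if it lies in $[0,\hat y_{ij}]$. This is a covering instance of weight $\hat k$. For a set $C$ of copies, let $u(C)$ count the uncovered customers, and let
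\[
f(C)=\sum_j\min\Big(d_j,\ \min_{i\in C\cap N_j}c_{ij}\Big)-\bar c .
\]
Both functions are non-increasing, and $f(\emptyset)=f_0$. Draw a copy $i$ with probability proportional to its weight. It lies in $N_j$ with probability $1/\hat k$, and in that case its expected cost to $j$ is $\sum_{i'}c_{i'j}\hat y_{i'j}$. Hence
\[
\E\,u(C\cup\{i\})=(1-1/\hat k)\,u(C),\qquad \E\,f(C\cup\{i\})\le(1-1/\hat k)\,f(C).
\]

Start from $C=\emptyset$ and take $\lceil\hat k\ln(2/\delta)\rceil+1$ greedy steps. If $f(C)>0$, add the copy that minimizes $u/n+f/f_0$. Otherwise add the copy that minimizes $u$. Consider the potential $u/n+f^+/f_0$, omitting the second term if $f_0=0$. It starts at $2$ or less and never increases. Every step multiplies it by at most $1-1/\hat k$, except possibly the single step in which $f$ stops being positive. So the final set $C_0$ has $u(C_0)\le\delta n$ and $f(C_0)\le\delta f_0$.

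Output $C_0$ and the covering instance on the customers that $C_0$ leaves uncovered. If $C_1$ covers these, every $j$ has a center of cost at most $d_j$ in $C_0\cup C_1$. Thus $c(C_0\cup C_1)\le\bar c+f(C_0)\le\lambda^*$ by~\eqref{eq:slack}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $D=n/k$. We may assume that $\lambda^*<\infty$. We may also assume that $D$ exceeds a large constant, since otherwise we can open every customer's cheapest center. Apply Theorem~\ref{thm:reduction} with $\delta=1/\lceil\ln D\rceil$, and then Theorem~\ref{thm:cover} with $t=\ln(\delta D)$. The cost is at most $\lambda^*$. The expected size is at most
\[
\big(\ln(2/\delta)+t-\ln\ln t+O(1)\big)\frac{k}{1-\delta}\le\alpha k,
\]
for some $\alpha=\ln D-\ln\ln\ln D+O(1)$. Repeat until the size is at most $(\alpha+1)k$. By Markov's inequality, each trial succeeds with probability at least $1/(\alpha+1)$.
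\end{proof}

\section{First phase: sampling with feedback}\label{sec:first}

From now on, fix a covering instance as in Theorem~\ref{thm:cover}. To \emph{sample at rates $\nu$} means to take each center $i$ independently with probability $1-e^{-\nu_i}$. This leaves $j$ uncovered with probability $e^{-\nu(N_j)}$.

For intuition, sampling at rates $(t-\ln M)x$ leaves at most $Mk$ customers in expectation. The greedy bound would then charge about $k\ln M$ further centers. We will finish with $O(k)$ instead, which saves $k\ln M\approx k\ln\ln t$. For this, the customers of a typical center must have small overlaps shortly before the sampling ends. Independent sampling does not ensure that, because customers with large overlap tend to survive together. The first phase therefore does most of the sampling adaptively. It leaves the remainder, at rates $\nu$, to the second phase.

\begin{theorem}[first phase]\label{thm:first}
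A randomized polynomial-time algorithm computes a set $C\subseteq U$, a partition $W'\cup W''$ of the customers that $C$ leaves uncovered, and rates $\nu_i\in[x_i,3wx_i]$ with the following properties. Put $p_j=e^{-\nu(N_j)}$ on $W'$, and $p_j=0$ elsewhere. Then $p(S_i)\le M$ for all $i$, and
\[
\E\,\hv(p)=O(M^2\eps k),\qquad
\E\Big[|C|+\nu(U)+\sum_{j\in W''}e^{-\nu(N_j)}\Big]\le(t-\ln M+O(1))k.
\]
\end{theorem}

\begin{proof}
For functions on $U$, use the inner product $\ip uv=\sum_ix_iu(i)v(i)$ and its norm. Identify a symmetric kernel $F(i,i')$ with the operator $(Fu)(i)=\ip{F(i,\cdot)}u$. Let $a_j$ be the indicator of $N_j$, so that $\ip{a_j}{a_l}=\gamma_{jl}$ and $\|a_j\|=1$.

\paragraph{The algorithm.}
The state is a set $C$ and a function $z:U\to\mathbb R$, which represents the sampling still to be done. Give customer $j$ the weight $y_j=e^{-\ip{a_j}z}$ if it is uncovered, and $y_j=0$ otherwise. Define
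\[
P(i,i')=y(S_i\cap S_{i'})=\sum_jy_j\,a_j(i)\,a_j(i').
\]
Call a center $i$ \emph{calm} if $\|P(i,\cdot)\|\le\kappa^2$. For a function $u$, let $u^\circ$ equal $u$ on calm centers and $0$ elsewhere. Let $P^\circ$ be defined as $P$ is, with $a_j^\circ$ in place of $a_j$, and let
\[
Q=P^\circ(P^\circ+\kappa I)^{-1}.
\]
Put $N=|U|+|W|+k+t$, and use the time step $h=N^{-c_1}$ for a large constant $c_1$. Choose $T$ uniformly among the multiples of $h$ in $[t-2w,t-w]$. Start with $C=\emptyset$ and $z=t\one$, so that $y(W)\le k$. At each time $\tau=0,h,2h,\dots$ do the following.
\begin{steps}
\item While some center $i$ has $y(S_i)>1$, add it to $C$. Then stop if $\tau=T$.
\item Compute $Q$, and set $z\gets z-h(\one-Q\one)$.
\item Draw at most one center, choosing $i$ with probability $hx_i$. If $i$ is drawn, add it to $C$ and set $z\gets z-Q(i,\cdot)$.
\end{steps}
For the analysis, let the process run until time $t$, so that it is independent of $T$. Values at time $\tau$ are taken just after Step~1. We write $\int$ for $h$ times the sum over all time steps. A quantity has \emph{drift} at most $\beta$ if its conditional expected change in Steps~2--3 is at most $h\beta+h^2N^{O(1)}$. The error terms sum to $hN^{O(1)}$, which is negligible for large $c_1$, and we omit them. Step~1 only decreases weights.

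After Step~1, the kernel $P$ is non-negative and $(P\one)(i)=y(S_i)\le1$. So $P$, $P^\circ$ and $Q$ have their eigenvalues in $[0,1]$. Moreover $Q(i,\cdot)=(P^\circ+\kappa I)^{-1}P^\circ(i,\cdot)$. This function has norm at most $\kappa$, and it vanishes unless $i$ is calm. Hence $q_j=Qa_j=Qa_j^\circ$ is supported on calm centers, and
\begin{equation}\label{eq:q}
|q_j(i)|\le\kappa,\qquad \|q_j\|^2\le\ip{a_j}{q_j}\le1,\qquad
\sum_jy_jq_j(i)^2=\ip{Q(i,\cdot)}{PQ(i,\cdot)}\le1.
\end{equation}
With $\sigma$ ranging over the eigenvalues of $P^\circ$, define
\[
g=\sum_jy_j\ip{a_j}{q_j}=\sum_\sigma\frac{\sigma^2}{\sigma+\kappa},
\qquad
g'=\sum_{i\text{ not calm}}x_i\|P(i,\cdot)\|^2 .
\]
Then
\begin{equation}\label{eq:trace}
\sum_{j,l}y_jy_l\gamma_{jl}^2=\tr P^2\le\tr(P^\circ)^2+2g'\le2(g+g').
\end{equation}

\paragraph{The weights drift down.}
Step~2 multiplies $y_j$ by $e^{h\ip{a_j-q_j}\one}$. Drawing $i$ multiplies it by $(1-a_j(i))e^{q_j(i)}$, which we write as $1-r_j(i)$. Here
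\[
r_j=a_j-q_j+b_j,\qquad b_j=a_jq_j-(1-a_j)(e^{q_j}-1-q_j).
\]
By~\eqref{eq:q}, $\ip{b_j}\one\ge\ip{a_j}{q_j}-\frac23\|q_j\|^2\ge\frac13\ip{a_j}{q_j}\ge0$. The drift of $y_j$ is $-y_j\ip{b_j}\one$. Therefore
\begin{equation}\label{eq:drift}
\operatorname{drift}(y_j)\le-\tfrac13y_j\ip{a_j}{q_j},\qquad
\operatorname{drift}(y_jy_l)\le y_jy_l\ip{r_j}{r_l}.
\end{equation}
So $y(W)$ has drift at most $-g/3$, and each center added in Step~1 lowers it by more than $1$. It starts at $k$ or less and stays non-negative. Thus $\E\int g=O(k)$, and Step~1 adds $O(k)$ centers in expectation over the whole run.

Next fix $i'$ and let $Y=y(S_{i'})$. We have $Y\le1$ before Step~2 and $Y\le2$ after Step~3, and $4Y-Y^2$ is increasing on $[0,2]$. The drift of $Y$ is non-positive, and drawing a center $i$ that is not calm lowers $Y$ by $P(i,i')$, up to an error $hN^{O(1)}$. So $4Y-Y^2$ has drift at most $-\sum_{i\text{ not calm}}x_iP(i,i')^2$. It starts at $3$ or less and stays non-negative. Summing over $i'$ with weights $x_{i'}$ gives $\E\int g'=O(k)$. In total,
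\begin{equation}\label{eq:budget}
\textstyle\E\int(g+g')=O(k).
\end{equation}

\paragraph{The heavy mass is small.}
Let $\beta_{jl}=\gamma_{jl}$ if $\gamma_0<\gamma_{jl}\le\kappa^5$, and $\beta_{jl}=0$ otherwise. Let $\Phi=\sum_{j,l}\beta_{jl}y_jy_l$. We claim that
\begin{equation}\label{eq:Phi}
\operatorname{drift}(\Phi)\le O\big(\sqrt\kappa\,(g+g')\big).
\end{equation}
By~\eqref{eq:drift}, the drift is at most $\sum_ix_i\sum_{j,l}\beta_{jl}y_jy_lr_j(i)r_l(i)$. If $i$ is not calm then $r_j(i)=a_j(i)$, so the inner sum is at most $\kappa^5$. Such centers have total weight at most $g'/\kappa^4$, so they contribute at most $\kappa g'$.

For the calm centers, define for any family $u=(u_j)$ of functions
\[
\sn u=\Big(\sum_{j,l}y_jy_l\ip{u_j}{u_l}^2\Big)^{1/4}.
\]
This is the Schatten $4$-norm of the matrix $(\sqrt{y_jx_i}\,u_j(i))_{j,i}$, so it obeys the triangle inequality. Also $\sn u\le\sn{u'}$ whenever $|u_j|\le u'_j$ pointwise. By Cauchy--Schwarz, the calm centers contribute at most $(\tr P^2)^{1/2}\sn{r^\circ}^2$. Since $r_j^\circ=(I-Q)a_j^\circ+b_j$ and $|b_j|\le\kappa a_j+q_j^2$,
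\[
\sn{r^\circ}\le\sn{(I-Q)a^\circ}+\kappa\sn a+\sn{q^2}.
\]
For the first two terms,
\[
\sn{(I-Q)a^\circ}^4=\sum_\sigma\frac{\sigma^2\kappa^4}{(\sigma+\kappa)^4}\le\kappa g,
\qquad \sn a^4=\tr P^2 .
\]
For the third, consider the matrix $(\sqrt{y_jx_i}\,q_j(i)^2)_{j,i}$. Its operator norm is at most $1$, by~\eqref{eq:q} and the Schur test with the vectors $\sqrt y$ and $\sqrt x$. Its squared Frobenius norm is at most $\kappa^2\sum_jy_j\|q_j\|^2\le\kappa^2g$. So $\sn{q^2}^4\le\kappa^2g$. With~\eqref{eq:trace}, these bounds give $\sn{r^\circ}^4=O(\kappa(g+g'))$, and~\eqref{eq:Phi} follows.

By~\eqref{eq:trace} and~\eqref{eq:budget}, there is a fixed time before $t/2$ at which $\E\tr P^2=O(k/t)$. At that time $\E\Phi=O(k/(t\gamma_0))$. By~\eqref{eq:budget} and~\eqref{eq:Phi}, $\E\Phi$ grows by only $O(\sqrt\kappa\,k)$ afterwards. Since $T$ is uniform over a range of length $w$, we also have $\E\tr P^2=O(k/w)$ at time $T$. Finally, $\hv(y)\le\Phi+\kappa^{-5}\tr P^2$. So at time $T$,
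\begin{equation}\label{eq:heavy}
\E\,\hv(y)=O\Big(\frac k{t\gamma_0}+\sqrt\kappa\,k+\frac k{w\kappa^5}\Big)=O(\eps k).
\end{equation}

\paragraph{The output.}
The function $\mu=z-(t-\tau)\one$ is a martingale that starts at $0$. The drift of $\|\mu\|^2$ is at most $\tr Q^2\le g/\kappa$, so $\E\|\mu\|^2=O(k/\kappa)$ at time $T$. At that time set
\[
\hat z=\max(1,\ z-\ln M+1),\qquad \xi=(\hat z-3w)^+,\qquad \nu_i=x_i(\hat z(i)-\xi(i)).
\]
Because $w\le t-T\le2w$ and $1\le\ln M\le w/2$, both $\hat z-(z-\ln M+1)$ and $\xi$ are pointwise at most $(|\mu|-w/2)^+\le\mu^2/w$.

Add to $C$ a sample at rates $x_i\xi(i)$, and let $y$ continue to denote the weights before this sample. Put an uncovered customer $j$ in $W'$ if $\ip{a_j}\xi\le1$, and in $W''$ otherwise. On $W'$ we have $p_j\le e^{1-\ip{a_j}{\hat z}}\le My_j$. This gives $p(S_i)\le M$ and, by~\eqref{eq:heavy}, the bound on $\E\,\hv(p)$. For $W''$,
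\[
\E\sum_{j\in W''}e^{-\nu(N_j)}\le M\,\E\sum_jy_j\ip{a_j}\xi\le M\,\E\ip\xi\one=O\Big(\frac{Mk}{\kappa w}\Big)=O(k).
\]
In expectation, the loop adds $k\,\E T+O(k)$ centers. The last sample and $\nu(U)$ together contribute at most $\E\ip{\hat z}\one\le(t-\E T-\ln M+1)k+O(k/(\kappa w))$. Adding these bounds proves the theorem.
\end{proof}

\section{Second phase: random greedy matchings}\label{sec:second}

\begin{theorem}[second phase]\label{thm:second}
Let $\nu_i\in[x_i,3wx_i]$ and $W'\subseteq W$. Put $p_j=e^{-\nu(N_j)}$ on $W'$ and $p_j=0$ elsewhere, and suppose that $p(S_i)\le M$ for all $i$. Let $\Pi$ be a sample at rates $\nu$. In expected polynomial time, $\Pi$ can be extended to a cover of $W'$ by adding, in expectation, at most
\[
O(k)+e^{O(M)}\big(\eps k+\hv(p)\big)
\]
centers.
\end{theorem}

The two phases together give the covering theorem.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
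Run both phases, then add one center for each customer of $W''$ that $\Pi$ misses. The expected size is at most $(t-\ln M+O(1)+e^{O(M)}\eps)k$. Choose $c_0$ small enough that $e^{O(M)}\eps\le1$. Then $\ln M=\ln\ln t-O(1)$.
\end{proof}

For intuition about Theorem~\ref{thm:second}, suppose that the number of uncovered customers in a center were Poisson with mean $\rho M$. Then an $e^{-O(M)}$ fraction of the centers would contain at least $\sqrt\rho M$ of them. If we could use only such centers, the cost of covering these $\rho Mk$ customers would be $\sqrt\rho\,k$. These costs sum to $O(k)$ as $\rho$ decreases geometrically. We prove the necessary tail bound by \emph{planting} uncovered customers in a center, one at a time. For that we need an algorithm whose output changes little when its input changes.

For the rest of the paper, restrict the instance to $W'$. Call a quantity \emph{negligible} if it is at most $e^{O(M)}(\eps k+\hv(p))$. Let $R=R(\Pi)$ be the set of customers that $\Pi$ leaves uncovered. We have $\E|S_i\cap R|\le M$ and $\E|R|=\sum_ix_ip(S_i)\le Mk$.

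\paragraph{The algorithm.}
Let $K=\lceil Mw/\eps\rceil\ge M^2$. For $a=1,\dots,A$ let
\[
\rho_a=4^{-a},\qquad s_a=M/2^a,\qquad \Lambda_a=M^3\rho_a^{-4s_a}.
\]
Since $\sum_aa2^{-a}$ converges, $\prod_a(10M\Lambda_a)=e^{O(M)}$.
\begin{steps}
\item Sample \emph{tests} at rates $Mx_i$, and give them threshold $M^2$. Independently sample tests at rates $\nu_i/\eps$, and give them threshold $K$. Open each test $i$ for which $|S_i\cap R|$ is at least its threshold. Let $V_0$ be the set of customers of $R$ that no opened test covers.
\item For $a=1,\dots,A$, run the following round, starting from $V=V_{a-1}$. During one unit of time, each center $i$ makes \emph{offers} as a Poisson process of rate $\Lambda_ax_i$. Each offer carries an independent uniformly random order of $S_i$. Its \emph{edge} consists of the first $s_a$ members of $S_i\cap R$, if there are that many. If the edge exists and lies in the current $V$, accept the offer: open $i$ and remove the edge from $V$. Let $V_a$ be $V$ at the end of the round.
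\item Open one center for each customer of $V_A$.
\end{steps}
The tests and the offers, with their times and orders, are independent of $\Pi$. When we compare runs on different inputs, they share these random choices. Thus we may write $V_a(R)$ or $V_a(\Pi)$.

\begin{lemma}[stability]\label{lem:stable}
There is an $L\le e^{O(M)}wK/\eps$ such that $\E|V_a(R)\triangle V_a(R')|\le L\,|R\triangle R'|$ for all $a$ and all fixed sets $R,R'$.
\end{lemma}

\begin{proof}
It suffices to treat $R'=R\setminus\{j\}$. Let $D_a$ denote the expectation in question. The decision on a test changes only if the test lies in $N_j$ and meets its threshold exactly. So $D_0\le1+M^3+3wK/\eps$.

Regard round $a$ as a map from an arbitrary pair of sets $(R,V)$ to a subset of $V$. Form a graph on the offers whose edges lie in the initial $V$, joining two offers if their edges meet. The accepted offers are its greedy independent set, under a uniformly random order. Changing $R$ or $V$ in one customer $l$ affects only the offers from $N_l$, and there are $\Lambda_a$ of these in expectation. Delete their old versions one by one, and then insert their new versions. By Lemma~\ref{lem:mis}, the output changes in at most $1+4s_a\Lambda_a\le5M\Lambda_a$ customers in expectation. The round's random choices are independent of its input, so $D_a\le5M\Lambda_a(D_{a-1}+1)$. The lemma follows.
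\end{proof}

\paragraph{Planting.}
Let $\Pi^j=\Pi\setminus N_j$ and $\Pi^{jl}=\Pi\setminus(N_j\cup N_l)$, and let $\zeta_{jl}=\nu(N_j\cap N_l)$. By independence, every non-negative function $f$ satisfies
\begin{equation}\label{eq:plant}
p_j\,\E f(\Pi^j)=\E\big[\one_{j\in R}\,f(\Pi)\big],\qquad
p_jp_l\,e^{\zeta_{jl}}\,\E f(\Pi^{jl})=\E\big[\one_{j,l\in R}\,f(\Pi)\big].
\end{equation}
Passing from $\Pi$ to $\Pi^j$ may uncover other customers together with $j$. Call $j$ and $l$ \emph{linked} if $\zeta_{jl}\ge1$. Since $x\le\nu\le3wx$, every customer is linked to itself, and every linked pair is heavy. For $j\in S_i$, define the \emph{clump}
\[
B_{ij}(\Pi)=\{l\in S_i\cap R(\Pi):l\text{ is linked to }j\}.
\]
The \emph{mass} of a family of events, indexed by $i$, by $(i,j)$ or by $(i,j,l)$, is respectively
\[
\sum_ix_i\Pr[\mathcal E_i],\qquad
\sum_ix_i\sum_{j\in S_i}p_j\Pr[\mathcal E_{ij}],\qquad
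\sum_ix_i\sum_{j,l\in S_i}p_jp_l\Pr[\mathcal E_{ijl}].
\]
The next lemma says that clumps behave as separate units. Its proof is in Appendix~\ref{sec:appendix}.

\begin{lemma}[planting]\label{lem:plant}
Fix $a$ and write $V=V_a$.
\begin{enumerate}
\item[(a)] Outside events of negligible mass, the following holds for $j\in S_i$. If $j\in V_0(\Pi^j)$, then $S_i\cap R(\Pi^j)$ is the disjoint union of $S_i\cap R(\Pi)$ and $B_{ij}(\Pi^j)$, and the sets $V(\Pi)$ and $V(\Pi^j)$ agree on $S_i\cap R(\Pi)$.
\item[(b)] Outside events of negligible mass, the following holds for $j,l\in S_i$. If $j\in V_0(\Pi^j)$ and $l\in V_0(\Pi^l)$, then $B_{ij}(\Pi^{jl})=B_{ij}(\Pi^j)$, and the sets $V(\Pi^{jl})$ and $V(\Pi^j)$ agree on this clump.
\item[(c)] Let $n_i$ count the unlinked pairs $j,l\in S_i\cap V_0(\Pi)$ whose clumps $B_{ij}(\Pi)$ and $B_{il}(\Pi)$ meet. Then $\sum_ix_i\,\E n_i$ is negligible.
\end{enumerate}
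\end{lemma}

\begin{lemma}[progress]\label{lem:progress}
For each $a\in\{1,\dots,A\}$, $\E|V_a|$ is at most $O(\rho_aMk)$ plus a negligible term.
\end{lemma}

\begin{proof}
Drop the subscript $a$, and note that $\rho M\ge1$. Write $\eta$ for a negligible term, which may change from line to line. Call $j\in S_i$ \emph{good for $i$ in $\Pi$} if $j\in V(\Pi)$ and its clump $B=B_{ij}(\Pi)$ satisfies
\[
|B|\le M^2\qquad\text{and}\qquad|B\cap V(\Pi)|\ge\rho|B|.
\]
Define
\[
X_i=|S_i\cap R|,\qquad Y_i=|S_i\cap V|,\qquad
G_i(\Pi)=\sum_{j\in S_i}p_j\,\one[\,j\text{ is good for }i\text{ in }\Pi^j\,].
\]
We have $G_i\le M$. By~\eqref{eq:plant}, $\E G_i$ is the expected number of customers that are good for $i$ in $\Pi$.

\paragraph{Few customers fail to be good.}
We first show that
\begin{equation}\label{eq:good}
\E|V|=\sum_ix_i\,\E Y_i\le\sum_ix_i\,\E G_i+k+\rho Mk+\eta .
\end{equation}
Given $\Pi$ and $j\in R$, let $\chi$ be the weight of the centers $i\in N_j$ with $X_i\ge M^2$. Then $j\in V_0$ with probability at most $e^{-M\chi}$, and $\chi e^{-M\chi}\le1/M$. So the centers with $X_i\ge M^2$ contribute at most $\E|R|/M\le k$ to $\sum_ix_i\E Y_i$.

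For any other center $i$, set aside the customers that occur in a pair counted by $n_i$. Their contribution is negligible by Lemma~\ref{lem:plant}(c). Let $J$ consist of the remaining members of $S_i\cap V$ that are not good, and take a maximal pairwise unlinked subset of $J$. The clumps of its members are disjoint, and together they contain $J$. Each has less than a $\rho$ fraction of its members in $V$. So $|J|\le\rho X_i$, which proves~\eqref{eq:good}.

\paragraph{Few centers remain well filled.}
Let $\mathcal F_i$ be the event that $Y_i\ge s$ and $X_i\le(M+Y_i)/\rho$, and let $\pi_*$ be the mass of these events. On $\mathcal F_i$,
\[
\binom{Y_i}s\Big/\binom{X_i}s\ge\Big(\frac{Y_i}{eX_i}\Big)^s\ge\Big(\frac{\rho s}{2eM}\Big)^s\ge\rho^{3s}.
\]
During the round, offers from $i$ are accepted at rate $\Lambda x_i\binom{Y}{s}/\binom{X_i}s$, where $Y\ge Y_i$ is the current size of $S_i\cap V$. The expected number of accepted offers is at most $\E|R|\le Mk$. Hence $\Lambda\rho^{3s}\pi_*\le Mk$, that is,
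\begin{equation}\label{eq:full}
\pi_*\le\rho^sk/M^2.
\end{equation}

\paragraph{Planting fills a center.}
For $0\le d\le s$, let $\mathcal E_i^d$ be the event that
\[
d\le Y_i<s,\qquad X_i\le(M+Y_i)/\rho,\qquad G_i\ge\rho(2M-d).
\]
Let $\pi_d$ be the mass of these events, so that $\pi_s=0$. For $d<s$, consider the events, indexed by $(i,l)$, that $\mathcal E_i^d$ holds in $\Pi$ and $l$ is good for $i$ in $\Pi^l$. Their mass is at least $\rho M\pi_d$. Compare $\Pi^l$ with $\Pi$ on these events. Apart from negligible mass, two things hold.

First, by Lemma~\ref{lem:plant}(a), $X_i$ grows by $|B|\le M^2$, where $B=B_{il}(\Pi^l)$, and $Y_i$ grows by $|B\cap V(\Pi^l)|\ge\max(1,\rho|B|)$.

Second, $G_i$ drops by at most $\rho$. Indeed, the drop is at most the total $p_j$ of those $j\in S_i$ that are good in $\Pi^j$ but not in $\Pi^{jl}$. Whether $j$ is good depends only on its clump and on which members of the clump lie in $V$. So by Lemma~\ref{lem:plant}(b), these triples $(i,j,l)$ have negligible mass. Now apply Markov's inequality, which loses a factor $1/\rho\le M$.

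It follows that $l\in S_i\cap V(\Pi^l)$, and that $\Pi^l$ satisfies either $\mathcal E_i^{d+1}$, or $\mathcal F_i$ with $Y_i\le2M^2$. By~\eqref{eq:plant}, the first outcome has mass at most $\sum_ix_i\E[Y_i\one_{\mathcal E_i^{d+1}}]\le M\pi_{d+1}$. Likewise the second has mass at most $2M^2\pi_*$. Therefore
\[
\rho M\pi_d\le M\pi_{d+1}+2M^2\pi_*+\eta,
\]
where $\eta$ does not depend on $d$. Iterate this inequality, and use~\eqref{eq:full} and $\rho^{-s}=e^{O(M)}$. This gives
\[
\pi_0\le4M\rho^{-s}\pi_*+\eta\le4k/M+\eta .
\]

Outside $\mathcal E_i^0\cup\mathcal F_i$, either $G_i<2\rho M$ or $X_i>M/\rho$. The latter has probability at most $\rho$. Hence
\[
\sum_ix_i\,\E G_i\le2\rho Mk+M(\rho k+\pi_0+\pi_*)\le O(\rho Mk)+\eta.
\]
With~\eqref{eq:good}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The algorithm covers $R$. It runs in expected polynomial time because $\Lambda_a\le e^{O(M)}\le t^{O(1)}$. By Markov's inequality, the expected number of centers opened in Step~1 is at most
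\[
\sum_iMx_i\frac M{M^2}+\sum_i\frac{\nu_i}\eps\,\frac MK\le4k.
\]
Round $a$ opens at most $|V_{a-1}|/s_a$ centers. By Lemma~\ref{lem:progress} and $\E|V_0|\le Mk$, the expectation of this is $O(2^{-a}k)$ plus a negligible term. Step~3 opens at most $|V_A|$ centers, and $\rho_AM=1$. The total is $O(k)$ plus a negligible term.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We end with the origins of the techniques and with some remaining questions.

\paragraph{Relation to earlier work.}
The reduction starts with the filtering of Lin and Vitter~\cite{LV}. Its greedy step tracks cost and coverage in one potential, as Young's algorithms do~\cite{Y00,Y25}. The difference is that each customer gets its own cap $d_j$, and the discarded assignments provide the slack in~\eqref{eq:slack}. The division into a main phase and a finishing phase of $O(k)$ centers also appears in~\cite{Y25}. There the finishing phase treats $2k$ customers, while ours treats about $k\ln\ln(n/k)$.

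Steering a random process by a matrix computed from its current state is familiar from discrepancy algorithms~\cite{B} and stochastic localization~\cite{E}. Random greedy matching under small codegrees was analyzed by Spencer~\cite{Sp}. Our planting argument is a one-sided form of the size-bias coupling used in Poisson approximation~\cite{BHJ}.

\paragraph{Open problems.}
What is the largest saving over $\ln(n/k)$ that is possible in polynomial time? It lies between $\ln\ln\ln(n/k)-O(1)$ and $O(\ln\ln(n/k))$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. By Theorem~\ref{thm:reduction}, an improvement to Theorem~\ref{thm:cover} in this range would carry over to $k$-Median.

Our algorithm is randomized, solves the LP, and has a large additive constant. The algorithm of~\cite{Y25} is deterministic and much faster. Can our ratio be reached deterministically, or in comparable time? Does a similar bound, with $\Delta$ in place of $n/k$, hold when the centers have different weights?

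\appendix
\section{Appendix}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:plant}]
Given $\Pi$, call a center $i$ \emph{crowded} if $|S_i\cap R(\Pi)|\ge K$. Let $\theta_j$ be the total rate $\nu$ of the crowded centers in $N_j$. Let $\Xi_j$ be a fresh sample from $N_j$ at rates $\nu$, and call it \emph{safe} if it contains no crowded center. Let $Z_j$ be the set of customers whose membership in $R$ or in $V$ differs between $\Pi$ and $\Pi\cup\Xi_j$. Conditioned on $j\in R(\Pi)$, the pair $(\Pi,\Pi\cup\Xi_j)$ has the unconditioned law of $(\Pi^j,\Pi)$.

Three facts hold for every fixed $\Pi$.
\begin{enumerate}
\item[(F1)] The probability that $j\in V_0$, while $\Xi_j$ is unsafe or $\theta_j>1/2$, is at most $3\eps$.

Indeed, the tests with threshold $K$ give $\Pr[j\in V_0]\le e^{-\theta_j/\eps}$. The other event is independent of the tests and has probability at most $3\theta_j$.

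\item[(F2)] $\E[\one_{\Xi_j\text{ safe}}|Z_j|]\le3wK(L+1)$.

Indeed, the uncrowded centers of $\Xi_j$ cover at most $3wK$ members of $R$ in expectation. Safety does not depend on the tests or offers, so Lemma~\ref{lem:stable} applies.

\item[(F3)] For any customer $l$, at most $6wK$ customers $j\in R$ are linked to $l$ and have $\min(\theta_j,\theta_l)\le1/2$.

Indeed, for each such $j$ the uncrowded centers in $N_j\cap N_l$ have total rate at least $1/2$. Each of them contains fewer than $K$ members of $R$, and $\nu(N_l)\le3w$.
\end{enumerate}
We also use $\sum_{j,l}p_jp_l\gamma_{jl}=\sum_ix_ip(S_i)^2\le M^2k$, and the estimate
\begin{equation}\label{eq:params}
\gamma_0(L+1)w^2K^2\le e^{O(M)}\eps^{80-1-33-36}\le e^{O(M)}\eps.
\end{equation}
By~\eqref{eq:params}, each bound obtained below is negligible.

\paragraph{Part (a).}
The conclusion holds unless one of the following three events occurs.

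The first is that $S_i\cap R(\Pi)$ contains an $l$ with $(j,l)$ heavy. This has mass at most $\hv(p)$.

The second is that $S_i\cap R(\Pi^j)$ contains an $l$ with $(j,l)$ heavy but unlinked. Since $\Pr[l\in R(\Pi^j)]=p_le^{\zeta_{jl}}$, this has mass at most $e\hv(p)$.

The third is that $j\in V_0(\Pi^j)$ and some $l\in S_i$ with $(j,l)$ light changes its membership in $R$ or $V$ between $\Pi$ and $\Pi^j$. By~\eqref{eq:plant}, its mass is at most
\[
\E\sum_{j\in V_0(\Pi)}\min(1,\gamma_0|Z_j|)\le Mk\big(3\eps+3\gamma_0wK(L+1)\big),
\]
using (F1) and (F2).

\paragraph{Part (b).}
Discard the heavy pairs, at mass $\hv(p)$. For light pairs, discard the event that $\Pi$ meets $N_j\cap N_l$, at mass at most $3w\gamma_0M^2k$.

Next we discard the event that $l\in V_0(\Pi^l)$ and $j\in V_0(\Pi^j)\setminus V_0(\Pi^{jl})$. Applying~\eqref{eq:plant} to $l$ bounds its mass by
\[
\sum_jp_j\ \E\sum_{\substack{l\in V_0(\Pi)\\(j,l)\text{ light}}}\gamma_{jl}\,
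\one\big[\,j\in V_0((\Pi\cup\Xi_l)^j)\setminus V_0(\Pi^j)\,\big].
\]
By (F1), the terms with $\Xi_l$ unsafe contribute at most $3\eps M^2k$. Now fix $j$, $\Pi$ and the tests, and suppose that $j\notin V_0(\Pi^j)$. Then some test in $N_j$ reaches its threshold on $R(\Pi^j)$. Fix a set of at most $K$ customers that witnesses this. The choice does not depend on $l$. The indicator can equal $1$ only if $\Xi_l$ covers a witness. The centers that cover a witness have total rate at most $3wK$, and each uncrowded one lies in $N_l$ for fewer than $K$ customers $l\in R(\Pi)$. So the terms with $\Xi_l$ safe contribute at most $3\gamma_0wK^2\cdot Mk$.

Discard also the same event with $j$ and $l$ exchanged. In the remaining cases, the hypothesis of (b) implies that $j,l\in V_0(\Pi^{jl})$. Moreover $\Pi^j=\Pi^{jl}\cup(\Pi\cap N_l)$ in these cases. The set $\Pi\cap N_l$ has the law of $\Xi_l$ and is independent of $\Pi^{jl}$. So by the second identity in~\eqref{eq:plant}, the remaining failures have mass at most
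\[
\E\sum_{\substack{j,l\in V_0(\Pi)\\(j,l)\text{ light}}}\gamma_{jl}\,
\one[\,j\text{ is linked to a member of }Z_l\,].
\]
The same identity gives
\begin{equation}\label{eq:light}
\E\sum_{j,l\in R:\ (j,l)\text{ light}}\gamma_{jl}\le eM^2k.
\end{equation}
By (F1) and~\eqref{eq:light}, the terms with $\theta_j>1/2$ or with $\Xi_l$ unsafe contribute $O(\eps M^2k)$. By (F2) and (F3), the others contribute at most $\gamma_0\cdot Mk\cdot3wK(L+1)\cdot6wK$.

\paragraph{Part (c).}
The quantity is at most the expected sum of $\gamma_{jl}$ over the unlinked pairs $j,l\in V_0$ that are both linked to a common member of $R$. By~\eqref{eq:plant}, heavy pairs contribute at most $e\hv(p)$. By (F1) and~\eqref{eq:light}, light pairs with $\max(\theta_j,\theta_l)>1/2$ contribute $O(\eps M^2k)$. For the other pairs, two applications of (F3) show that each $l\in R$ has at most $(6wK)^2$ partners $j$. They contribute at most $\gamma_0(6wK)^2Mk$.
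\end{proof}

\end{document}
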